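\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\dom}{\mathsf{D}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

\title{Cores for Kolmogorov operators of dissipative SPDEs with
singular drift and multiplicative noise}
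\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider semilinear stochastic PDEs whose nonlinear drift is an
arbitrary everywhere defined maximal monotone graph, and whose diffusion
coefficient is only Lipschitz continuous and may degenerate. For every
invariant measure $\mu$ with finite second moment, we prove that the
generator of the transition semigroup in $L^1(\mu)$ is the closure of the
Kolmogorov operator on smooth cylindrical functions. No growth, symmetry
or continuity condition is imposed on the drift. The conclusion extends to
$L^p(\mu)$, $1<p<\infty$, under integrability conditions on the
coefficients, which cannot be omitted.
\end{abstract}

\section{Introduction}
This paper is concerned with the generator of the Markovian semigroup $P$
associated with
\begin{equation}\label{eq:0}
dX+AX\,dt+\beta(X)\,dt\ni B(X)\,dW,\qquad X(0)=X_0,
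\end{equation}
on $H=L^2(D)$, where $D\subset\erre^n$ is a bounded domain. The operator
$A:V\to V'$ is linear and coercive, with sub-Markovian resolvent, $\beta$
is a maximal monotone graph with domain $\erre$, and $B$ is a Lipschitz map
from $H$ to the Hilbert--Schmidt operators. If $\mu$ is an invariant
measure, $P$ acts on $L^p(H,\mu)$, with generator $-L_p$. On smooth
functions $L_p$ is given by the Kolmogorov operator $L_0$, and the question
is whether it is the closure of $L_0$. Equivalently, one asks whether $P$
is the only strongly continuous semigroup on $L^p(H,\mu)$ whose generator
extends $-L_0$ (see \cite{Ebe}).

Marinelli and Scarpa \cite{MS20} gave a positive answer for $p=1$, with no
bound on the growth of $\beta$, under six further hypotheses:
\begin{itemize}
\item the noise is additive;
\item $\beta$ is single-valued;
\item the potential $j$ of $\beta$ satisfies
$\limsup_{|r|\to\infty}j(r)/j(-r)<\infty$;
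\item a power of the resolvent of $A$ maps $L^1(D)$ to $L^\infty(D)$;
\item $V$ is embedded in $L^4(D)$, which for the Laplacian means $n\le4$;
\item $H$ is the domain of a fractional power of a shift of $A$ in $V'$.
\end{itemize}
We show that \emph{none of them is needed}, and that the smaller class of
smooth cylindrical functions is already a core (Theorem~\ref{thm:L1}). When
$\beta$ is multivalued, $L_0$ involves a selection $b(x)\in\beta(x)$, which
is uniquely determined by the dynamics.

In this generality $p=1$ is the only possible exponent, because $L_0$ need
not act in $L^p(H,\mu)$ for any $p>1$ (Example~\ref{ex}). We prove,
however, that cylindrical functions are a core for $L_p$ whenever
$\norm{\cdot}^2$ and a norm of $b$ belong to $L^p(H,\mu)$
(Theorem~\ref{thm:Lp}). For additive noise, and for multiplicative noise of
superposition type, this is a weighted $L^1(D)$ norm. If moreover $B$ is
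bounded and $\beta$ is bounded on one side, the resulting range of $p$ is
exact (Corollary~\ref{cor}). For general Lipschitz $B$ and $p>1$ we need
the $H$-norm of $b$. We do not know whether the weaker norm suffices in
that case.

Most of the literature on this problem treats additive noise: see
\cite{BDP} for the variational setting, and \cite{Big,DP,DPR} for
dissipative drifts with values in $H$. A degenerate multiplicative noise is
considered in \cite{SZ}, for a logarithmic potential and coefficients of
class $C^1$ vanishing at its barriers; that equation, in which
$\dom(\beta)\neq\erre$, is not covered here. For the related uniqueness
problem for Fokker--Planck equations see \cite{BDRS}. The usual method is
to solve a regularized Kolmogorov equation, differentiating the solution of
a regularized SPDE twice with respect to its initial datum. It is not
directly available for a Lipschitz $B$, and we do not use it.

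We estimate instead the measures that annihilate the range of
$\alpha+L_0$. For $p=1$ we use Kantorovich duality, as was done in
\cite{NPS} for finite-dimensional equations with additive noise. Our cost
is quadratic near the origin, to accommodate the noise, and linear at
infinity, to accommodate a drift with values in $L^1(D)$. For $p>1$ the
measures cannot be made positive, and we test them against a class of
$C^{1,1}$ functions, in the spirit of the Zolotarev distance and of
\cite{BB}. This class is almost preserved by an Euler step, thanks to a
variant of Ilmanen's insertion lemma \cite{Ber,LL}. The errors so obtained
are bounded rather than small, and they are removed by letting
$\alpha\to\infty$.

\smallskip

Section~\ref{sec:ass} contains the assumptions and a well-posedness
theorem, and Section~\ref{sec:prelim} recalls some classical tools. In
Section~\ref{sec:aux} we prove an It\^o inequality, the well-posedness
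theorem and the insertion lemma. Section~\ref{sec:inv} studies invariant
measures and constructs the selection $b$. The main results are proved in
Section~\ref{sec:kolm}.

\section{General assumptions and well-posedness}\label{sec:ass}
\subsection{Notation}
We write $L^r$ for $L^r(D)$, $\norm{\cdot}_r$ for its norm, and
$\norm{\cdot}$ for the norm of $H$. All dualities extending the scalar
product of $H$ are denoted by $\ip{\cdot}{\cdot}$. The process $W$ is a
cylindrical Wiener process on a separable Hilbert space $U$, with
orthonormal basis $(u_k)$, on a stochastic basis satisfying the usual
conditions. For $G$ in the space $\cL^2(U,H)$ of Hilbert--Schmidt operators
we set $\abs{G}:=(\sum_k(Gu_k)^2)^{1/2}\in H$. The norm of this function is
the Hilbert--Schmidt norm of $G$, also written $\norm{G}$. Finally,
$Q_t:=\Omega\times(0,t)\times D$, with the product measure.

\subsection{Assumptions}
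Let $V$ be a separable Hilbert space, densely and continuously embedded in
$H$, and $A\in\cL(V,V')$. We assume throughout that
\begin{itemize}
\item[(i)] $\ip{Av}{v}\ge C\norm{v}_V^2$ for some $C>0$ and all $v\in V$;
\item[(ii)] the part $A_2$ of $A$ in $H$ has an $m$-accretive extension
$A_1$ in $L^1$;
\item[(iii)] for every $\delta>0$, $J_\delta:=(I+\delta A_1)^{-1}$ satisfies
$0\le J_\delta u\le1$ whenever $0\le u\le1$;
\item[(iv)] $\beta\subset\erre\times\erre$ is maximal monotone,
$0\in\beta(0)$, and $\dom(\beta)=\erre$;
\item[(v)] $B:H\to\cL^2(U,H)$ is Lipschitz continuous, with constant
$\ell_B>0$.
\end{itemize}
These are the standing assumptions of \cite{MS20}, without compactness,
ultracontractivity and symmetry. We call $B$ \emph{local} if
\[
\abs{B(x)-B(y)}\le\ell_B\abs{x-y}\quad\text{a.e.\ in }D,\qquad x,y\in H.
\]
Constant maps and Lipschitz superposition operators are local. Locality is
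assumed only where it is mentioned.

The operators $J_\delta$ are positive contractions on $L^1$, $H$ and
$L^\infty$, and they converge strongly to $I$ on $H$, hence on $L^1$, as
$\delta\to0$. Set
\[
\cE:=J_1^*L^\infty,\qquad w:=J_1^*1,\qquad \norm{u}_w:=\int_D\abs{u}\,w .
\]
Then $\cE=\{e\in\dom(A_2^*):e,A_2^*e\in L^\infty\}=J_\delta^*L^\infty$ for
every $\delta>0$, so $\cE\subset V\cap L^\infty$. Each $e\in\cE$ is bounded
in modulus by a multiple of $w$. As $J_1$ is injective, $0<w\le1$ a.e., and
$\cE$ has a countable subset separating the points of $L^1$. The resolvent
identity $w=\delta J_\delta^*1+(1-\delta)J_\delta^*w$ gives, for
$0<\delta<1$,
\begin{equation}\label{eq:w}
J_\delta^*w\le\frac{w}{1-\delta},\qquad
\norm{J_\delta u}_w\le\frac{\norm{u}_w}{1-\delta},\qquad
\norm{J_\delta u}_1\le\frac{\norm{u}_w}{\delta}.
\end{equation}

Let $u$, $\zeta$, $G$ be progressive processes, with $u\in L^2(Q_T)$,
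$u(t)\in L^2(\Omega;H)$ for every $t\in[0,T]$, and
$\zeta,\abs{G}^2\in L^1(Q_T)$. We say that
\begin{equation}\label{eq:lin}
du+Au\,dt+\zeta\,dt=G\,dW
\end{equation}
holds if, for every $e\in\cE$ and $t\in[0,T]$, almost surely
\[
\ip{u(t)}{e}+\int_0^t\bigl(\ip{u}{A^*e}+\ip{\zeta}{e}\bigr)\,ds
=\ip{u(0)}{e}+\int_0^t\ip{e}{G\,dW}.
\]
A \emph{solution} of \eqref{eq:0} is a pair $(X,\xi)$ satisfying
\eqref{eq:lin} with $G=B(X)$, such that $X(0)=X_0$ and $\xi\in\beta(X)$
a.e.\ in $Q_T$.

\begin{thm}\label{thm:WP}
For every $X_0\in L^2(\Omega,\cF_0;H)$ and $T>0$, equation \eqref{eq:0} has
a unique solution. It satisfies $X\in L^2(\Omega\times(0,T);V)$,
$X(t)\to X_0$ in $L^2(\Omega;H)$ as $t\to0$, and
\begin{equation}\label{eq:en}
\E\norm{X(t)}^2+2\max\Bigl\{\E\int_0^t\ip{AX}{X}\,ds,\int_{Q_t}\xi X\Bigr\}
\le\E\norm{X_0}^2+\E\int_0^t\norm{B(X)}^2\,ds.
\end{equation}
If $Y$ is the solution with initial datum $Y_0$, then
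\begin{align}
\E\norm{X(t)-Y(t)}^2&\le e^{\ell_B^2t}\E\norm{X_0-Y_0}^2,\label{eq:lip2}\\
\E\norm{X(t)-Y(t)}_w&\le e^{t}\E\norm{X_0-Y_0}_w
\qquad\text{if $B$ is local.}\label{eq:lip1}
\end{align}
\end{thm}
The proof is in \S\ref{ssec:ito}. Under the assumptions of \cite{MS20}, the
solution constructed in \cite{MS18} is a solution in the above sense, so
the two coincide. For additive noise with bounded stochastic convolution, a
well-posedness result without symmetry is in \cite{Mar}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Weak compactness and optimal transport}
The next lemma goes back to Br\'ezis; see \cite[\S2]{Mar} for a proof.
\begin{lemma}\label{lm:brezis}
On a finite measure space, let $\zeta_k\in\beta(v_k)$ a.e., with
$\sup_k\int\zeta_kv_k<\infty$. Then $(\zeta_k)$ is uniformly integrable. If
moreover $v_k\to v$ in measure and $\zeta_k\to\zeta$ weakly in $L^1$, then
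$\zeta\in\beta(v)$ a.e.
\end{lemma}
We need Kantorovich duality in the following form
(see \cite[Theorem~5.10]{Vil}).
\begin{thm}\label{thm:kant}
Let $m_1,m_2$ be probability measures with finite first moments on a
finite-dimensional space, and let $\Psi\ge0$ be Lipschitz continuous. There
exist a coupling $\pi$ of $m_1,m_2$ and Lipschitz functions $\phi_1,\phi_2$
such that $\phi_1(z)-\phi_2(z')\le\Psi(z-z')$ for all $z,z'$, with equality
$\pi$-a.e.
\end{thm}

\subsection{Functions of class $C^{1,1}$}
We call a continuous function $\phi:H\to\erre$ \emph{$M$-regular} if both
$\frac M2\norm{\cdot}^2\pm\phi$ are convex. As is well known, this means
that $\phi$ is differentiable and $D\phi$ is $M$-Lipschitz. For such $\phi$,
$z\in H$ and $G_0,G_1\in\cL^2(U,H)$,
\begin{equation}\label{eq:gauss}
\abs[\big]{\E\phi(z+G_1W(h))-\E\phi(z+G_0W(h))}
\le\frac{Mh}{2}\bigl(\norm{G_0}+\norm{G_1}\bigr)\norm{G_1-G_0}.
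\end{equation}
Indeed, with $G_s=(1-s)G_0+sG_1$, the derivative of
$s\mapsto\E\phi(z+G_sW(h))$ is
\[
\E\ip{D\phi(z+G_sW(h))-D\phi(z)}{(G_1-G_0)W(h)},
\]
whose modulus is at most $Mh\norm{G_s}\norm{G_1-G_0}$.

\section{Auxiliary results}\label{sec:aux}
\subsection{Finite-dimensional approximations}
Let $E_N$ be the conditional expectations with respect to an increasing
sequence of finite partitions of $D$ generating its Borel $\sigma$-algebra.
For $0<\eps\le1/2$ set
\[
\Pi:=J_\eps E_NJ_\eps,\qquad \Lambda:=J_\eps E_NA_2J_\eps,\qquad
H_\Pi:=J_\eps E_NH .
\]
The space $H_\Pi\subset\dom(A_2)\cap L^\infty$ is finite-dimensional and
contains $\Pi L^1$ and $\Lambda H$. For $x,z\in H$ one has $\Pi^*z\in\cE$
and $\ip{\Lambda x}{z}=\ip{x}{A^*\Pi^*z}$, so $\Lambda$ plays the role of
$\Pi A$. The operator $\Pi$ is a contraction on $L^1$ and on $H$. For fixed
$\eps$, as $N\to\infty$,
\begin{equation}\label{eq:Pi}
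\Pi\to J_\eps^2\ \text{ strongly on $L^1$ and $H$},\qquad
\Lambda-A\Pi\to0\ \text{ strongly on }H,
\end{equation}
because both $\Lambda$ and $A\Pi$ converge to $A_2J_\eps^2$.

\begin{lemma}\label{lm:appr}
Let $[\cdot]$ be one of the norms $\norm{\cdot}_1$, $\norm{\cdot}_w$,
$\norm{\cdot}$. Let $\lambda$ be a finite positive measure on $H$ and
$b:H\to L^1$ a Borel map with
$\int(\norm{x}^2+[b(x)])\,\lambda(dx)<\infty$. For every $\eta>0$ there
exist $\Pi$ and a centered non-degenerate Gaussian vector $Z$ in $H_\Pi$
such that $\hat x:=\Pi x+Z$ satisfies
\[
\int_H\Bigl(\E\norm{\hat x-x}^2+\E\norm{A\hat x-\Lambda x}^2
+\norm{\Pi B(x)-B(x)}^2+[\Pi b(x)-b(x)]\Bigr)\lambda(dx)\le\eta .
\]
\end{lemma}
\begin{proof}
With $Z=0$, the integral tends to zero if we let $N\to\infty$ and then
$\eps\to0$, by \eqref{eq:Pi} and dominated convergence. For the norm
$\norm{\cdot}_w$, the dominations needed are
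$\norm{\Pi u}_w\le\norm{u}_w/\eps$ and
$\norm{J_\eps^2u}_w\le4\norm{u}_w$, which follow from \eqref{eq:w}. Once
$\Pi$ is fixed, take $Z$ with small covariance.
\end{proof}

\subsection{An It\^o inequality and the proof of well-posedness}
\label{ssec:ito}
Let $\psi\in C^2(\erre)$ be convex, with $\psi(0)=\psi'(0)=0$ and with
$\psi',\psi''$ bounded. The main example is
\[
\psi_a(s):=a\sqrt{a^2+s^2}-a^2,\qquad a>0.
\]
Here $\abs{\psi_a'}\le a$ and $0\le\psi_a''\le1$. As $a\to\infty$,
$\psi_a(s)\uparrow s^2/2$ and $\abs{\psi_a'(s)}\uparrow\abs{s}$. As
$a\to0$, $\psi_a(s)/a\uparrow\abs{s}$.

Let $(\varpi,\iota)$ be either $(1,0)$ or $(w,1)$. In the spirit of
\cite{BS}, we have
\begin{equation}\label{eq:acc}
\ip{Az}{\psi'(z)\varpi}\ge-\iota\int_D\psi(z)\varpi,\qquad z\in\dom(A_2).
\end{equation}
Indeed, (iii) and $\psi(0)=0$ give Jensen's inequality
$\psi(J_\delta z)\le J_\delta\psi(z)$. By convexity, $J_\delta^*1\le1$ and
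\eqref{eq:w},
\[
\ip{z-J_\delta z}{\psi'(z)\varpi}
\ge\int_D\psi(z)(\varpi-J_\delta^*\varpi)
\ge-\frac{\iota\delta}{1-\delta}\int_D\psi(z)\varpi ,
\]
and it remains to divide by $\delta$ and let $\delta\to0$.

\begin{prop}\label{prop:ito}
If \eqref{eq:lin} holds, then, for every $t\in[0,T]$,
\[
\E\int_D\psi(u(t))\varpi+\int_{Q_t}\zeta\psi'(u)\varpi
\le\E\int_D\psi(u(0))\varpi
+\int_{Q_t}\Bigl(\frac12\psi''(u)\abs{G}^2+\iota\psi(u)\Bigr)\varpi .
\]
\end{prop}
\begin{proof}
Up to a modification, $\Pi u$ is an It\^o process in $H_\Pi$, with
$d\Pi u+\Lambda u\,dt+\Pi\zeta\,dt=\Pi G\,dW$. Apply It\^o's formula to
$z\mapsto\int_D\psi(z)\varpi$, take expectations, and use \eqref{eq:acc}.
This gives the claim for $(\Pi u,\Pi\zeta,\Pi G)$, up to an error bounded
by $\norm{\psi'}_\infty\int_{Q_t}\abs{\Lambda u-A\Pi u}$. Let $N\to\infty$,
so that the error vanishes, and then $\eps\to0$. In these limits
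$\Pi u\to u$ in $L^2$, while $\Pi\zeta\to\zeta$ and
$\abs{\Pi G}^2\to\abs{G}^2$ in $L^1(Q_t)$. All terms converge, since
$\psi'$ and $\psi''$ are bounded and continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WP}]
\textsl{Step 1.} If \eqref{eq:lin} holds and $\zeta u\ge0$,
Proposition~\ref{prop:ito} with $\psi=\psi_a$, $\varpi=1$ and $a\to\infty$
yields
\begin{equation}\label{eq:sq}
\E\norm{u(t)}^2+2\int_{Q_t}\zeta u
\le\E\norm{u(0)}^2+\E\int_0^t\norm{G}^2ds .
\end{equation}
Applied to the difference of two solutions, this gives \eqref{eq:lip2} by
Gronwall's lemma. Hence $X$ is unique, and so is $\xi$, by the equation. If
$B$ is local, use $\psi=\psi_a/a$ and $\varpi=w$ instead. Since
$\psi''(s)s^2\le a$, the It\^o correction vanishes as $a\to0$, and
\eqref{eq:lip1} follows.

\textsl{Step 2.} We solve the equation with a given progressive $G$,
$\abs{G}\in L^2(Q_T)$, in place of $B(X)$. Let $\beta_\delta$ be the Yosida
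approximation of $\beta$, let $X_\delta$ be the variational solution
\cite[Ch.~4]{LR} of the equation with drift $A+\beta_\delta$, and
$\xi_\delta:=\beta_\delta(X_\delta)$. Then
\begin{equation}\label{eq:yos}
\E\norm{X_\delta(t)}^2+2\E\int_0^t\ip{AX_\delta}{X_\delta}\,ds
+2\int_{Q_t}\xi_\delta X_\delta=\E\norm{X_0}^2+\E\int_0^t\norm{G}^2ds .
\end{equation}
With $v_\delta:=X_\delta-\delta\xi_\delta$ one has
$\xi_\delta\in\beta(v_\delta)$ and
$\xi_\delta v_\delta\le\xi_\delta X_\delta$. By Lemma~\ref{lm:brezis},
$(\xi_\delta)$ is uniformly integrable. Moreover
$(\xi_\delta-\xi_{\delta'})\psi_1'(v_\delta-v_{\delta'})\ge0$, so
Proposition~\ref{prop:ito} gives
\[
\sup_{t\le T}\E\int_D\psi_1\bigl(X_\delta(t)-X_{\delta'}(t)\bigr)
\le\int_{Q_T}\abs{\xi_\delta-\xi_{\delta'}}\,
\bigl(2\wedge\abs{\delta\xi_\delta-\delta'\xi_{\delta'}}\bigr).
\]
The right-hand side tends to zero as $\delta,\delta'\to0$, by uniform
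integrability. Thus $X_\delta$ converges in $C([0,T];L^1(\Omega\times D))$
to an adapted process $X$, of which we take a progressive version. Along a
subsequence $\xi_\delta\to\xi$ weakly in $L^1(Q_T)$, and $\xi\in\beta(X)$
by Lemma~\ref{lm:brezis}. By \eqref{eq:yos} and weak lower semicontinuity,
$X\in L^2(\Omega\times(0,T);V)$ and
\[
\E\norm{X(t)}^2+2\E\int_0^t\ip{AX}{X}\,ds
\le\E\norm{X_0}^2+\E\int_0^t\norm{G}^2ds .
\]
Passing to the limit in the equation, $(X,\xi,G)$ satisfies \eqref{eq:lin}.

\textsl{Step 3.} By \eqref{eq:sq}, the map sending $Y$ to the solution of
Step~2 with $G=B(Y)$ is a contraction on the progressive elements of
$L^2(Q_T)$, for the norm weighted by $e^{-2\ell_B^2t}\,dt$. Its fixed point
solves \eqref{eq:0}, and \eqref{eq:en} follows from \eqref{eq:sq} and
Step~2. Finally, $X(t)\to X_0$ in $L^1(\Omega\times D)$ and
$\limsup_{t\to0}\E\norm{X(t)}^2\le\E\norm{X_0}^2$, so the convergence holds
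in $L^2(\Omega;H)$.
\end{proof}

\subsection{An insertion lemma}
The following variant of Ilmanen's lemma \cite{Ber} keeps track of the
exact constants, and of the Lipschitz constant in a second norm. Its last
step is the familiar fact that convex envelopes preserve semiconcavity
(cf.~\cite{KK}).

\begin{lemma}\label{lm:ins}
Let $[\cdot]$ be a continuous norm on $H$, and let $\varphi:H\to\erre$ be
$\ell$-Lipschitz for $[\cdot]$. Assume that for every $y\in H$ there are an
$M_1$-regular function $F_y$ and a number $r(y)$ such that
$F_y(y)=\varphi(y)$ and
\[
\abs{\varphi(x)-F_y(x)}\le r(y)+\frac{M_2}{2}\norm{x-y}^2,\qquad x\in H.
\]
Then there is an $(M_1+M_2)$-regular function $\tilde\varphi$,
$\ell$-Lipschitz for $[\cdot]$, with $\abs{\varphi-\tilde\varphi}\le r$.
\end{lemma}
\begin{proof}
Let $q:=\frac12(M_1+M_2)\norm{\cdot}^2$ and
\begin{align*}
\varphi_+(x)&:=\inf_y\Bigl(F_y(x)+r(y)+\frac{M_2}{2}\norm{x-y}^2\Bigr),\\
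\varphi_-(x)&:=\sup_y\Bigl(F_y(x)-r(y)-\frac{M_2}{2}\norm{x-y}^2\Bigr).
\end{align*}
Then $\varphi-r\le\varphi_-\le\varphi\le\varphi_+\le\varphi+r$, the
function $\varphi_-+q$ is convex, and $\varphi_+-q$ is concave. Put
$\varphi_0(x):=\inf_k(\varphi_+(x+k)+\ell[k])$. This function is
$\ell$-Lipschitz, it lies between $\varphi$ and $\varphi_+$, and
$\varphi_0-q$ is concave. Finally, set
\[
\tilde\varphi(x):=\inf\sum_it_i\bigl(\varphi_0(x+k_i)+q(k_i)\bigr),
\]
the infimum being over finite families with $t_i\ge0$, $\sum t_i=1$ and
$\sum t_ik_i=0$. Then $\tilde\varphi+q$ is the convex envelope of
$\varphi_0+q$. In particular it is convex, and
$\varphi_-\le\tilde\varphi\le\varphi_0$. On the other hand,
$\tilde\varphi$ is an infimum of averages of translates of $\varphi_0$ plus
constants. Hence it is $\ell$-Lipschitz, and $\tilde\varphi-q$ is concave.
\end{proof}

\section{Invariant measures}\label{sec:inv}
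Let $X^x$ be the solution starting from $x\in H$, and
$P_tf(x):=\E f(X^x(t))$. By uniqueness and \eqref{eq:lip2}, the usual
argument (cf.~\cite[\S4.3]{LR}) shows that solutions are Markov processes
and that $P$ is a Feller semigroup. Also $P_tf\to f$ pointwise as $t\to0$,
for $f\in C_b(H)$. If $\mu$ is an invariant probability measure, $P$
therefore extends to a strongly continuous contraction semigroup on
$L^p(H,\mu)$, $1\le p<\infty$. We denote its generator by $-L_p$.

Our results concern invariant measures with finite second moment. Under the
coercivity condition of \cite{MS20}, this is no restriction.

\begin{prop}\label{prop:mom}
Assume that, for some $C_0,C_1>0$,
\[
\ip{Av}{v}\ge\tfrac12\norm{B(v)}^2+C_1\norm{v}_V^2-C_0,\qquad v\in V.
\]
Then every invariant measure satisfies $\int\norm{x}_V^2\,d\mu\le C_0/C_1$,
and an invariant measure exists if $V$ is compactly embedded in $H$. If $B$
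is bounded, the assumption holds, and every invariant measure has finite
moments of all orders in $H$.
\end{prop}
\begin{proof}
By \eqref{eq:en},
\[
\frac1t\int_0^t\E\norm{X^x(s)}_V^2\,ds\le
k_t(x):=\frac{\norm{x}^2}{2C_1t}+\frac{C_0}{C_1}.
\]
Existence follows from the Krylov--Bogoliubov theorem. If $\mu$ is
invariant, then $\int R\wedge\norm{x}_V^2\,d\mu\le\int R\wedge k_t\,d\mu$;
let $t\to\infty$ and then $R\to\infty$.

If $B$ is bounded, consider the approximations $X_\delta$ of Step~2 above,
with $G=B(X^x)$. It\^o's formula for $\norm{X_\delta}^{2k}$, together with
(i) and Young's inequality, gives
$\E\norm{X_\delta(t)}^{2k}\le e^{-at}\norm{x}^{2k}+N_k$, with $a>0$ and
$N_k$ independent of $\delta$, $t$, $x$. The same bound holds for $X^x$ by
Fatou's lemma, and we conclude by the same truncation.
\end{proof}

Let $\cD_0$ be the algebra of functions
\[
f(x)=F(\ip{x}{e_1},\dots,\ip{x}{e_k}),\qquad
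k\ge1,\quad F\in C_b^\infty(\erre^k),\quad e_i\in\cE .
\]
It is dense in $L^p(H,\mu)$, because $\cE$ is a dense subspace of $H$.
Given a Borel map $b:H\to L^1$, the Kolmogorov operator is defined on
$\cD_0$ by
\[
L_0f(x):=-\frac12\operatorname{Tr}\bigl(B(x)^*D^2f(x)B(x)\bigr)
+\ip{x}{A^*Df(x)}+\ip{b(x)}{Df(x)} .
\]
Note that
\begin{equation}\label{eq:dom}
\abs{L_0f(x)}\le N_f\bigl(1+\norm{x}^2+\norm{b(x)}_w\bigr).
\end{equation}

\begin{prop}\label{prop:b}
Let $\mu$ be an invariant measure with finite second moment. There is a
unique $b\in L^1(H,\mu;L^1)$ such that $L_1$ extends $L_0$. For
$\mu$-a.e.\ $x$ one has $b(x)\in\beta(x)$ a.e.\ in $D$.
\end{prop}
\begin{proof}
Let $(X,\xi)$ be the solution with $X_0$ of law $\mu$, and set
$X^t(s):=X(ts)$, $\xi^t(s):=\xi(ts)$ for $s\in(0,1)$. By \eqref{eq:en} and
stationarity,
\[
\int_{Q_1}\xi^tX^t\le\frac12\int_H\norm{B}^2\,d\mu .
\]
Moreover $X^t\to X_0$ in $L^2(Q_1)$ as $t\to0$. By Lemma~\ref{lm:brezis}
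and the Dunford--Pettis theorem, there is a sequence $t_k\to0$ along which
$\xi^t$ converges weakly in $L^1(Q_1)$ to some $\zeta\in\beta(X_0)$. Define
$b$ by
\[
b(X_0)=\E\Bigl[\int_0^1\zeta(s)\,ds\Bigm|X_0\Bigr].
\]
The values of $\beta$ are closed intervals, so $b(X_0)\in\beta(X_0)$.

For $f\in\cD_0$ and bounded Borel $g$, the finite-dimensional It\^o formula
gives
\[
\int_Hg\,\frac{f-P_tf}{t}\,d\mu
=\E g(X_0)\int_0^1\Bigl(L_0f(X^t)+\ip{\xi^t-b(X^t)}{Df(X^t)}\Bigr)ds ,
\]
where the terms containing $b$ cancel. The functions $Df(X^t)$ are
uniformly bounded on $Q_1$ and converge in measure to $Df(X_0)$, and
$(\xi^t)$ is uniformly integrable. Hence, along $t_k$, the right-hand side
tends to $\int gL_0f\,d\mu$. Applying the weakly continuous operator
$R_1:=(1+L_1)^{-1}$ to the difference quotients, we obtain
$f-R_1f=R_1L_0f$, that is,
\begin{equation}\label{eq:res}
f=R_1(f+L_0f).
\end{equation}
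Thus $L_1$ extends $L_0$. The values of $L_1$ on $\sin\ip{\cdot}{e}$ and
$\cos\ip{\cdot}{e}$ determine $\ip{b}{e}$ for each $e\in\cE$, so $b$ is
unique.
\end{proof}

When $\beta$ is single-valued, $b(x)=\beta(x)$. Here is a case in which $b$
has all moments, although $\beta$ may grow like any iterated exponential.

\begin{prop}\label{prop:all}
Assume that $\abs{B(x)}\le N$ a.e.\ in $D$ for all $x\in H$, that
$\beta\in C^1(\erre)$, and that $\beta'\le N(1+\abs{\beta}^\gamma)$ for some
$\gamma\in[0,2)$. Then $\int\norm{\beta(x)}_r^r\,\mu(dx)<\infty$ for every
invariant measure $\mu$ and every $r\in[1,\infty)$.
\end{prop}
\begin{proof}
Let $k$ be odd, $\theta:=R\tanh(\beta/R)$, and $\psi':=\theta^k$. From
$\abs{t}\le\abs{\sinh t}$ we get
$\abs{t}^\gamma\cosh^{-2}t\le\abs{\tanh t}^\gamma$, whence
$0\le\psi''\le kN\theta^{k-1}(1+\abs{\theta}^\gamma)$. Also
$\beta\psi'\ge\theta^{k+1}$. By Proposition~\ref{prop:mom}, $\mu$ has a
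finite second moment. Proposition~\ref{prop:ito}, applied to the stationary
solution, gives
\[
\int_H\!\int_D\theta(x)^{k+1}\,d\mu\le\frac{kN^3}{2}\int_H\!\int_D
\bigl(\theta(x)^{k-1}+\abs{\theta(x)}^{k-1+\gamma}\bigr)\,d\mu .
\]
Since $\theta$ is bounded and $\gamma<2$, Young's inequality bounds the
left-hand side independently of $R$. Let $R\to\infty$.
\end{proof}

\section{The Kolmogorov equation}\label{sec:kolm}
From now on $\mu$ is an invariant measure with finite second moment, and
$b$ is given by Proposition~\ref{prop:b}. We set $c:=1\vee\abs{D}^{1/2}$.
Recall that a subspace of $\dom(L_p)$ is a core if and only if its image
under $\alpha+L_p$ is dense, for some $\alpha>0$.

Let $\lambda$, $\Pi$, $Z$ be as in Lemma~\ref{lm:appr}, with $Z$
independent of $W$. For a function $\phi$, and $h\ge0$, set
\[
\hat\phi(x):=\E\phi(\hat x),\qquad
Y_h(x):=\hat x-h\Lambda x-h\Pi b(x)+\Pi B(x)W(h)\in H_\Pi .
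\]

\begin{lemma}\label{lm:euler}
Let $\phi$ be Lipschitz continuous on $H_\Pi$. There are $f_k\in\cD_0$ such
that $f_k\to\hat\phi$ and $L_0f_k\to L_0\hat\phi$ in $L^1(H,\lambda)$.
Moreover,
\[
\lim_{h\to0}\frac1h\bigl(\E\phi(Y_h(\cdot))-\hat\phi\bigr)=-L_0\hat\phi
\qquad\text{in }L^1(H,\lambda).
\]
\end{lemma}
\begin{proof}
One has $\hat\phi=F\circ\Pi$, where $F:=\E\phi(\cdot+Z)$ is smooth on
$H_\Pi$, with bounded derivatives of all positive orders. Let $\chi$ be a
smooth compactly supported function equal to $1$ near $0$. The functions
$F_k:=F\chi(\cdot/k)$ have uniformly bounded first and second derivatives,
so $f_k:=F_k\circ\Pi$ has the required properties by dominated convergence.
The second claim holds pointwise by Taylor's formula for $F$. The
difference quotients are dominated by a multiple of
$1+\norm{x}^2+\norm{b(x)}_w$.
\end{proof}

\subsection{The case $p=1$}
\begin{prop}\label{prop:pos}
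Let $\alpha>\ell_B^2$, and let $\mu_1,\mu_2\le2\mu$ be probability measures
such that
\begin{equation}\label{eq:pos}
\int_H(\alpha f+L_0f)\,d\mu_i=\alpha\int_Hf\,d\mu,\qquad
f\in\cD_0,\quad i=1,2.
\end{equation}
Then $\mu_1=\mu_2$.
\end{prop}
\begin{proof}
Fix $a>0$ and put $\Psi(u):=\int_D\psi_a(u)$, an $ac$-Lipschitz function on
$H$. Choose $\Pi$ and $Z$ by Lemma~\ref{lm:appr}, with $\lambda=\mu$ and
$[\cdot]=\norm{\cdot}_1$. Below, $o(1)$ refers to $\eta\to0$ with $a$
fixed.

\textsl{Step 1.} Apply Theorem~\ref{thm:kant} on $H_\Pi$ to the laws of
$\hat x$ under $\mu_1$ and $\mu_2$, obtaining $\pi$, $\phi_1$, $\phi_2$. As
$\Psi(0)=0$, we have $\phi_1\le\phi_2$. By gluing, there are random
variables $x_1,Z_1,x_2,Z_2$, jointly independent of $W$, such that
$(x_i,Z_i)$ has law $\mu_i\otimes\operatorname{Law}(Z)$ and the pair formed
by $\hat x_i:=\Pi x_i+Z_i$, $i=1,2$, has law $\pi$. Put
\[
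u:=x_1-x_2,\qquad \hat u:=\hat x_1-\hat x_2,\qquad\zeta:=b(x_1)-b(x_2).
\]
Defining $Y_h(x_i)$ with $Z_i$ and the same $W$, we have
\[
\E\phi_1(Y_h(x_1))-\E\phi_2(Y_h(x_2))
\le\E\Psi\bigl(Y_h(x_1)-Y_h(x_2)\bigr),
\]
with equality at $h=0$. We differentiate at $h=0$. By Lemma~\ref{lm:euler}
and \eqref{eq:pos}, the derivative of the left-hand side is
\[
\alpha\int\hat\phi_1\,d(\mu_1-\mu)-\alpha\int\hat\phi_2\,d(\mu_2-\mu)
=\alpha\E\Psi(\hat u)+\alpha\int(\hat\phi_2-\hat\phi_1)\,d\mu
\ge\alpha\E\Psi(\hat u).
\]
On the right-hand side we use $\psi_a''\le1$, and we obtain
\begin{equation}\label{eq:key}
\alpha\E\Psi(\hat u)\le-\E\ip{\Lambda u}{\psi_a'(\hat u)}
-\E\ip{\Pi\zeta}{\psi_a'(\hat u)}+\frac{\ell_B^2}{2}\E\norm{u}^2 .
\end{equation}

\textsl{Step 2.} The coupling depends on $\eta$, but the errors are
controlled by its marginals. First, $\E\norm{\hat u-u}=o(1)$, so
$\E\Psi(\hat u)=\E\Psi(u)+o(1)$. By \eqref{eq:acc},
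\[
-\E\ip{\Lambda u}{\psi_a'(\hat u)}\le ac\E\norm{A\hat u-\Lambda u}=o(1).
\]
Next, $\zeta\psi_a'(u)\ge0$ by the monotonicity of $\beta$, and
$\abs{\psi_a'(\hat u)-\psi_a'(u)}\le2a\wedge\abs{\hat u-u}$. Hence, for
every $R>0$,
\[
-\E\ip{\Pi\zeta}{\psi_a'(\hat u)}\le a\E\norm{\Pi\zeta-\zeta}_1
+2R\E\norm{\hat u-u}_1
+2a\sum_{i=1}^2\int_H\!\int_D(\abs{b}-R)^+\,d\mu_i .
\]
Letting $\eta\to0$ and then $R\to\infty$, we see that this term too is at
most $o(1)$.

\textsl{Step 3.} The function $\theta_a(s):=s^2-2\psi_a(s)$ is even,
increasing in $\abs{s}$, bounded by $s^2$, and it tends to zero as
$a\to\infty$. Thus $\theta_a(u)\le\theta_a(2x_1)+\theta_a(2x_2)$, and
\[
\E\norm{u}^2\le2\E\Psi(u)+\tau_a,\qquad
\tau_a:=\sum_{i=1}^2\int_H\!\int_D\theta_a(2x)\,\mu_i(dx)
\xrightarrow[a\to\infty]{}0 .
\]
Together with \eqref{eq:key} and Step~2, this gives
$(\alpha-\ell_B^2)\E\norm{u}^2\le\alpha\tau_a+o(1)$. If $g$ is bounded and
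$1$-Lipschitz on $H$, then $\abs{\int g\,d(\mu_1-\mu_2)}^2\le\E\norm{u}^2$.
Let $\eta\to0$ and then $a\to\infty$.
\end{proof}

\begin{thm}\label{thm:L1}
Assume \emph{(i)--(v)}, and let $\mu$ be any invariant measure with finite
second moment. Then $L_1$ is the closure of $(L_0,\cD_0)$ in $L^1(H,\mu)$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:b}, $L_1$ extends $L_0$. In particular
$\int L_0f\,d\mu=0$ for $f\in\cD_0$. Let $\alpha>\ell_B^2$, and let
$\rho\in L^\infty(H,\mu)$, with $\abs{\rho}\le1$, annihilate
$(\alpha+L_0)\cD_0$. The choice $f=1$ gives $\int\rho\,d\mu=0$. Hence
$(1+\rho)\mu$ and $(1-\rho)\mu$ are probability measures satisfying
\eqref{eq:pos}, and $\rho=0$ by Proposition~\ref{prop:pos}. Therefore
$(\alpha+L_0)\cD_0$ is dense.
\end{proof}

\begin{rmk}
Every subspace of $\dom(L_1)$ containing $\cD_0$ is also a core. This
applies to the domain $C^1_b(V')\cap C^2_b(H)\cap C^1_b(L^1)$ used in
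\cite{MS20}, so Theorem~\ref{thm:L1} contains the main theorem of that
paper.
\end{rmk}

\subsection{The case $1<p<\infty$}
In this subsection $[\cdot]$ denotes either $\norm{\cdot}$ or, if $B$ is
local, $\norm{\cdot}_w$. In both cases $[u]\le c\norm{u}$ and
$[J_hu]\le(1-h)^{-1}[u]$ for $0<h<1$. Moreover,
\begin{equation}\label{eq:step}
\E\bigl[x-y+(B(x)-B(y))W(h)\bigr]\le(1+\ell_B^2h/2)\,[x-y],
\end{equation}
where the brackets denote the norm. This follows from the Cauchy--Schwarz
inequality on $\Omega$, applied to the norm in the first case, and at a.e.\
point of $D$ in the second.

For $M\ge1$, let $\cC_M$ be the set of $M$-regular functions that are
$1$-Lipschitz for $[\cdot]$, and set
\[
\kappa:=2+\ell_B^2(M+1),\qquad
T_h\phi(x):=\E\phi\bigl(J_h(x+B(x)W(h))\bigr).
\]

\begin{lemma}\label{lm:stab}
For $\phi\in\cC_M$ and $0<h\le1/2$ there is $\phi_h\in\cC_M$ such that
\[
\abs{T_h\phi(x)-(1+\kappa h)\phi_h(x)}\le\frac h2\norm{B(x)}^2,\qquad x\in H.
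\]
\end{lemma}
\begin{proof}
By \eqref{eq:step}, $T_h\phi$ is Lipschitz for $[\cdot]$, with constant
$(1-h)^{-1}(1+\ell_B^2h/2)\le1+\kappa h$. The functions
$F_y(x):=\E\phi(J_h(x+B(y)W(h)))$ are $M$-regular, and $F_y(y)=T_h\phi(y)$.
By \eqref{eq:gauss} and Young's inequality,
\[
\abs{T_h\phi(x)-F_y(x)}
\le\frac{Mh}{2}\bigl(2\norm{B(y)}+\ell_B\norm{x-y}\bigr)\ell_B\norm{x-y}
\le\frac h2\norm{B(y)}^2+\frac{M\kappa h}{2}\norm{x-y}^2 .
\]
Apply Lemma~\ref{lm:ins} with $M_1=M$ and $M_2=M\kappa h$, and divide the
resulting function by $1+\kappa h$.
\end{proof}

The point of the next estimate is that its right-hand side does not depend
on $\alpha$.

\begin{prop}\label{prop:signed}
Let $\alpha\ge\alpha_0:=4+4\ell_B^2$. Let $\nu$ be a finite signed measure
on $H$ with $\int(\norm{x}^2+[b(x)])\,d\abs{\nu}<\infty$ and
\[
\int_H(\alpha f+L_0f)\,d\nu=0,\qquad f\in\cD_0 .
\]
If $v$ is $1$-Lipschitz for $[\cdot]$, then
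\[
\alpha\abs[\Big]{\int_Hv\,d\nu}
\le\int_H\Bigl(\frac{c^2\alpha_0}{2}+\norm{B}^2+2[b]\Bigr)\,d\abs{\nu}.
\]
\end{prop}
\begin{proof}
Choose $M\ge1$ so that $\alpha=2\kappa$; then $\alpha/M\le\alpha_0$. Choose
$\Pi$ and $Z$ by Lemma~\ref{lm:appr} with $\lambda=\abs{\nu}$. Below,
$o(1)$ refers to $\eta\to0$ with $M$ fixed. Let
\[
m:=\sup_{\phi\in\cC_M}\int_H\hat\phi\,d\nu .
\]
Since $\nu(H)=0$, we may require $\phi(0)=0$. Such functions form a
sequentially compact set for pointwise convergence, and they are bounded by
$c\norm{\cdot}$. The supremum is therefore attained, at some $\phi$.
Lemma~\ref{lm:stab} gives
\begin{equation}\label{eq:m1}
\int_H\widehat{T_h\phi}\,d\nu\le(1+\kappa h)m
+\frac h2\int_H\E\norm{B(\hat x)}^2\,d\abs{\nu}.
\end{equation}
As $J_h\hat x=\hat x-hJ_hA\hat x$, the Lipschitz continuity of $\phi$ and
\eqref{eq:gauss} yield
\begin{multline*}
\frac1h\abs[\big]{\E\phi(Y_h(x))-\widehat{T_h\phi}(x)}
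\le[\Pi b(x)]+c\E\norm{J_hA\hat x-\Lambda x}\\
+\frac M2\E\bigl(\norm{B(\hat x)}+\norm{B(x)}\bigr)
\norm{J_hB(\hat x)-\Pi B(x)} .
\end{multline*}
Integrate the right-hand side against $\abs{\nu}$ and let $h\to0$. By
dominated convergence and Lemma~\ref{lm:appr}, the limit is at most
$\int[b]\,d\abs{\nu}+o(1)$. Combining this with \eqref{eq:m1},
Lemma~\ref{lm:euler} and the equation for $\nu$, we get
\begin{align*}
\alpha m=-\int_HL_0\hat\phi\,d\nu
&=\lim_{h\to0}\frac1h\Bigl(\int_H\E\phi(Y_h(x))\,\nu(dx)-m\Bigr)\\
&\le\kappa m+\int_H\Bigl(\frac12\norm{B}^2+[b]\Bigr)d\abs{\nu}+o(1).
\end{align*}
Since $\kappa=\alpha/2$, this means
$\alpha m\le\int(\norm{B}^2+2[b])\,d\abs{\nu}+o(1)$.

Finally, $\abs{v(x)-v(y)}\le\frac{c^2}{2M}+\frac M2\norm{x-y}^2$.
Lemma~\ref{lm:ins}, with $F_y\equiv v(y)$, provides $\tilde v\in\cC_M$ such
that $\abs{v-\tilde v}\le c^2/(2M)$. Hence
\[
\int_Hv\,d\nu\le m+\frac{c^2}{2M}\abs{\nu}(H)
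+c\int_H\E\norm{\hat x-x}\,d\abs{\nu}.
\]
Multiply by $\alpha$, let $\eta\to0$, and repeat with $-v$.
\end{proof}

\begin{thm}\label{thm:Lp}
Assume \emph{(i)--(v)}. Let $1<p<\infty$, and let $\mu$ be an invariant
measure with $\int\norm{x}^{2p}\,d\mu<\infty$. Suppose that one of the
following holds:
\begin{itemize}
\item[\emph{(a)}] $B$ is local and $\int\norm{b(x)}_w^p\,\mu(dx)<\infty$;
\item[\emph{(b)}] $\int\norm{b(x)}^p\,\mu(dx)<\infty$.
\end{itemize}
Then $L_p$ is the closure of $(L_0,\cD_0)$ in $L^p(H,\mu)$.
\end{thm}
\begin{proof}
Take $[\cdot]=\norm{\cdot}_w$ in case (a), and $[\cdot]=\norm{\cdot}$ in
case (b). By \eqref{eq:dom} and \eqref{eq:res}, $L_p$ extends $L_0$. Write
$R_\alpha:=(\alpha+L_p)^{-1}$ and $q:=p/(p-1)$. Let $\rho\in L^q(H,\mu)$
annihilate $(\alpha_0+L_0)\cD_0$; we must show that $\rho=0$. For
$\alpha>\alpha_0$ put
\[
\rho_\alpha:=\rho-(\alpha-\alpha_0)R_\alpha^*\rho .
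\]
By reflexivity the adjoint semigroup is strongly continuous, so
$\rho_\alpha\to0$ in $L^q(H,\mu)$ as $\alpha\to\infty$. For every
$u\in L^p(H,\mu)$,
\begin{equation}\label{eq:ra}
\int_H\rho_\alpha u\,d\mu=\int_H\rho\,(\alpha_0+L_p)R_\alpha u\,d\mu .
\end{equation}
Taking $u=(\alpha+L_0)f$, with $f\in\cD_0$, shows that
$\nu=\rho_\alpha\mu$ satisfies the equation in
Proposition~\ref{prop:signed}. It has the required integrability by
H\"older's inequality.

Let $g\in\cD_0$ and $v:=\int_0^\infty e^{-\alpha_0t}P_tg\,dt$. The function
$g$ is Lipschitz for $[\cdot]$, and so is $v$, by \eqref{eq:lip2} or
\eqref{eq:lip1}. By \eqref{eq:ra} with $u=v=R_{\alpha_0}g$, and
Proposition~\ref{prop:signed},
\[
\abs[\Big]{\int_H\rho\,\alpha R_\alpha g\,d\mu}
=\alpha\abs[\Big]{\int_Hv\rho_\alpha\,d\mu}
\le N\norm[\big]{1+\norm{B}^2+[b]}_{L^p(H,\mu)}\norm{\rho_\alpha}_{L^q(H,\mu)},
\]
with $N$ independent of $\alpha$. Letting $\alpha\to\infty$ gives
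$\int\rho g\,d\mu=0$. Since $\cD_0$ is dense, $\rho=0$.
\end{proof}

\begin{coroll}\label{cor}
Let $\mu$ be an invariant measure and $1\le p<\infty$.
\begin{itemize}
\item[\emph{(a)}] Suppose that $B$ is local and bounded (for instance,
constant), and that $\beta$ is bounded above or below. Then $\cD_0$ is a
core for $L_p$ if and only if $L_0\cD_0\subset L^p(H,\mu)$.
\item[\emph{(b)}] Under the hypotheses of Proposition~\ref{prop:all},
$\cD_0$ is a core for $L_p$ for every $p$, whether or not $B$ is local.
\end{itemize}
\end{coroll}
\begin{proof}
In both cases $\mu$ has all moments, by Proposition~\ref{prop:mom}. Part
(b) follows from Proposition~\ref{prop:all} and Theorems~\ref{thm:L1}
and~\ref{thm:Lp}. In (a) the condition is clearly necessary. Conversely,
applying it to $\sin\ip{\cdot}{w}$ and $\cos\ip{\cdot}{w}$ gives
$\ip{b}{w}\in L^p(H,\mu)$. As $\beta$ is bounded on one side,
$\norm{b}_w\in L^p(H,\mu)$, and the same two theorems apply.
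\end{proof}

For instance, $\beta(r)=e^r-1$, which violates the symmetry condition of
\cite{MS20}, is covered by (b) in every dimension. We end by showing that
Theorem~\ref{thm:L1} does not extend to any $p>1$ without an integrability
condition on the drift.

\begin{example}\label{ex}
Let $A=I-\Delta$ with Neumann boundary conditions, $U=\erre$, and let $B$
be given by the constant function $1$. Let $\beta$ be the odd maximal
monotone graph equal to $a_k$ on $(k,k+1)$, $k\ge0$, where
$1=a_0<a_1<\dots$, and let $j$ be its potential, with $j(0)=0$. Solutions
with spatially constant initial data solve the scalar equation
$dy+(y+\beta(y))\,dt\ni dW$. Hence the probability measure on constant
functions with density proportional to $e^{-y^2-2j(y)}$ is an invariant
measure $\mu$, with finite moments of all orders. Since $j(k)$ depends only
on $a_0,\dots,a_{k-1}$, we can choose recursively
$a_k^{1/k}\ge e^{(k+1)^2+2j(k)}$. For $p>1$ and $k\ge1/(p-1)$,
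\[
\int_k^{k+1}a_k^p\,e^{-y^2-2j(y)}\,dy
\ge\frac14\,a_k^{p-1}e^{-(k+1)^2-2j(k)}\ge\frac14 .
\]
Thus $\ip{b}{1}\notin L^p(H,\mu)$. Since $1\in\cE$, for no $p>1$ does $L_0$
map both $\sin\ip{\cdot}{1}$ and $\cos\ip{\cdot}{1}$ into $L^p(H,\mu)$.
\end{example}

\begin{thebibliography}{99}
\small
\bibitem{BDP} V.~Barbu and G.~Da Prato, \emph{Ergodicity for nonlinear
stochastic equations in variational formulation}, Appl. Math. Optim.
\textbf{53} (2006), 121--139.
\bibitem{Ber} P.~Bernard, \emph{Lasry--Lions regularization and a lemma of
Ilmanen}, Rend. Sem. Mat. Univ. Padova \textbf{124} (2010), 221--229.
\bibitem{Big} D.~A.~Bignamini, \emph{$L^2$-theory for transition semigroups
associated to dissipative systems}, arXiv:2110.05271.
\bibitem{BDRS} V.~I.~Bogachev, G.~Da Prato, M.~R\"ockner, and
S.~V.~Shaposhnikov, \emph{An analytic approach to infinite-dimensional
continuity and Fokker--Planck--Kolmogorov equations}, arXiv:1305.7348.
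\bibitem{BB} K.~Bo{\l}botowski and G.~Bouchitt\'e,
\emph{Kantorovich--Rubinstein duality theory for the Hessian}, preprint,
2024.
\bibitem{BS} H.~Br\'ezis and W.~A.~Strauss, \emph{Semi-linear second-order
elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973),
565--590.
\bibitem{DP} G.~Da Prato, \emph{Kolmogorov equations for stochastic PDEs},
Birkh\"auser, Basel, 2004.
\bibitem{DPR} G.~Da Prato and M.~R\"ockner, \emph{Singular dissipative
stochastic equations in Hilbert spaces}, Probab. Theory Related Fields
\textbf{124} (2002), 261--303.
\bibitem{Ebe} A.~Eberle, \emph{Uniqueness and non-uniqueness of semigroups
generated by singular diffusion operators}, Lecture Notes in Math. 1718,
Springer, 1999.
\bibitem{KK} B.~Kirchheim and J.~Kristensen, \emph{Differentiability of
convex envelopes}, C. R. Acad. Sci. Paris S\'er. I \textbf{333} (2001),
725--728.
\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, \emph{A remark on regularization
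in Hilbert spaces}, Israel J. Math. \textbf{55} (1986), 257--266.
\bibitem{LR} W.~Liu and M.~R\"ockner, \emph{Stochastic partial differential
equations: an introduction}, Springer, 2015.
\bibitem{Mar} C.~Marinelli, \emph{A note on stochastic semilinear
dissipative evolution equations}, arXiv:2512.18398.
\bibitem{MS18} C.~Marinelli and L.~Scarpa, \emph{A variational approach to
dissipative SPDEs with singular drift}, Ann. Probab. \textbf{46} (2018),
1455--1497.
\bibitem{MS20} C.~Marinelli and L.~Scarpa, \emph{Ergodicity and Kolmogorov
equations for dissipative SPDEs with singular drift: a variational
approach}, Potential Anal. \textbf{52} (2020), 69--103; arXiv:1710.05612.
\bibitem{NPS} L.~Natile, M.~A.~Peletier, and G.~Savar\'e, \emph{Contraction
of general transportation costs along solutions to Fokker--Planck equations
with monotone drifts}, J. Math. Pures Appl. \textbf{95} (2011), 18--35.
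\bibitem{SZ} L.~Scarpa and M.~Zanella, \emph{Degenerate Kolmogorov
equations and ergodicity for the stochastic Allen--Cahn equation with
logarithmic potential}, Stoch. Partial Differ. Equ. Anal. Comput.
\textbf{12} (2024), 281--325.
\bibitem{Vil} C.~Villani, \emph{Optimal transport: old and new}, Springer,
2009.
\end{thebibliography}

\end{document}
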